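\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\rP}{\mathscr{P}}
\newcommand{\rR}{\mathscr{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Existence and stochastic selection for Stratonovich SDEs\\ with H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pavlyukevich and Shevchenko showed that small additive noise selects one of the many solutions of the explicitly solvable equation $\di X=|X|^\alpha\circ\di B$. For a general system $\di X=b(X)\,\di t+\sigma(X)\circ\di B$ with a H\"older coefficient $\sigma$, one first has to ask whether there is a solution at all. We prove that a weak solution exists, in every dimension and from every initial point, if $b$ is bounded and continuous and $\sigma$ is bounded and $\gamma$-H\"older with $\gamma>1/2$. No ellipticity or other structure is assumed. For $\gamma=1/2$ the statement is false. The solutions arise as limits of Wong--Zakai approximations and can be chosen strong Markov. Additive noise $\e W$ makes them unique in law, and all limit points as $\e\to0$ solve the unperturbed equation.
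\end{abstract}

\section{Introduction}

The heterogeneous diffusion of \cite{CCM} is described by the Stratonovich equation $\di X=|X|^\alpha\circ\di B$. For $\alpha\in(0,1)$ it has infinitely many strong Markov solutions, see \cite{PS20}. It was shown by \cite{PS23} that an independent ambient noise $\e W$ restores uniqueness and selects the symmetric solution as $\e\to0$. Both papers rest on the Lamperti transformation, which turns the equation into a Brownian motion.

No such transformation is available for the system
\begin{equation}\label{e:main}
X_t=x+\int_0^t b(X_s)\,\di s+\int_0^t\sigma(X_s)\circ\di B_s
\end{equation}
or for its perturbation
\begin{equation}\label{e:eps}
X^\e_t=x+\int_0^t b(X^\e_s)\,\di s+\int_0^t\sigma(X^\e_s)\circ\di B_s+\e W_t .
\end{equation}
Here $b\colon\bR^d\to\bR^d$, $\sigma\colon\bR^d\to\bR^{d\times m}$, and $B$, $W$ are independent Brownian motions. For ordinary differential equations, the theory of selection by noise that began with \cite{BB} is built on Peano's theorem: for continuous coefficients, approximate solutions are compact and their limits are solutions. For It\^o equations the same is true by the theorem of \cite{Sk}. For Stratonovich equations the corresponding theorem is missing. The It\^o form of \eqref{e:main} contains the noise induced drift $\frac12\sum_{i,k}\sigma_{ik}\partial_i\sigma_{\cdot k}$, which for a H\"older coefficient is at best a distribution. It has to be evaluated along a process whose law may be singular.

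Earlier results avoid this difficulty in one of four ways.
\begin{enumerate}
\item \emph{Smoothness.} Skorokhod's theorem applies if $\sigma\in C^1$. Rough path theory gives existence for $\sigma\in C^{1+\delta}$, see \cite{D08}.
\item \emph{Dimension one.} Scalar equations can be solved by a change of variables, see \cite{Ma} and \cite{CR}.
\item \emph{Ellipticity.} If $\sigma$ is uniformly non-degenerate and H\"older of order greater than $1/2$, the It\^o form belongs to the theory of SDEs with distributional drift, see \cite{ZZ}.
\item \emph{A reference measure.} Under assumptions on the divergence of the coefficients, or under symmetry, one can work with almost every initial point, see \cite{LJR} and \cite{LBL}.
\end{enumerate}
We know of no existence theorem for general systems with any H\"older exponent below $1$. The next example, a version of the noise induced transport of \cite{Bu}, shows that the obstacle is real.

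\begin{exa}\label{x:ratchet}
Let $d=m=2$, $b=0$, $\e\ge0$, and let $\sigma_n$ depend on the first coordinate $z$ only:
\[
\sigma_n=\begin{pmatrix}\sqrt{1-f_n^2}&f_n\\0&1+g_n\end{pmatrix},\qquad
f_n(z)=\sum_{k=1}^n\frac{\cos 4^kz}{2^{k+1}},\qquad g_n(z)=\sum_{k=1}^n\frac{\sin 4^kz}{2^{k+1}}.
\]
These matrices are smooth, uniformly non-degenerate and bounded in $C^{1/2}$, and they converge uniformly. The first component of the solution of \eqref{e:eps} is a Brownian motion with variance $1+\e^2$. The second has the noise induced drift $\frac12f_ng_n'=\frac n{16}+p_n''$, where the trigonometric polynomials $p_n$ and $p_n'$ are bounded uniformly in $n$. By It\^o's formula for $p_n$, the second component equals $nt/16$ plus a term bounded in $L^2$. Thus the approximate solutions escape to infinity instantly.
\end{exa}

The purpose of this paper is to prove the Peano theorem for \eqref{e:main} with the optimal H\"older exponent and to apply it to the selection problem. The main result is that \emph{weak solutions exist for all bounded continuous $b$ and all $\sigma\in C^\gamma$, in all dimensions, if and only if $\gamma>1/2$}. In this range the family $\{X^\e\}$ is tight and all its limit points solve \eqref{e:main}.

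\section{Preliminaries and the main results}

We write $\|f\|_\gamma$ for the sum of the supremum norm and the $\gamma$-H\"older seminorm, and $C^\gamma=\{f\colon\|f\|_\gamma<\infty\}$. Except in Theorem~\ref{t:sharp} and its proof, we assume that
\[
\gamma\in(1/2,1),\qquad \sigma\in C^\gamma,\qquad b\text{ is bounded and continuous}.
\]
The mollification of $f$ at scale $\delta\le1$ is denoted by $f^\delta$. For $\beta<\gamma$,
\[
\|f^\delta\|_\gamma\le\|f\|_\gamma,\qquad\|f-f^\delta\|_\infty\le\delta^\gamma\|f\|_\gamma,\qquad\|f-f^\delta\|_\beta\le C\delta^{\gamma-\beta}\|f\|_\gamma .
\]
The constants $C,c>0$ may change from one occurrence to the next.

For a continuous process $X$ and a deterministic, locally finite partition $D=\{0=t_0<t_1<\cdots\}$ of mesh at most $1$, put
\[
S^D_t(f)=S^D_t(f;X)=\sum_{t_k<t}\frac{f(X_{t_k})+f(X_{t_{k+1}})}2\,(B_{t_{k+1}}-B_{t_k}).
\]
Let $\{D_n\}$ be a sequence of partitions with mesh tending to zero. We use the notion of solution of \cite{PS23}. As there, u.c.p.\ stands for uniform convergence on compacts in probability.

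\begin{dfn}
A \emph{weak solution} of \eqref{e:main} along $\{D_n\}$ is a pair $(X,B)$ of continuous adapted processes on some stochastic basis such that
\begin{enumerate}
\item $B$ is a Brownian motion on this basis;
\item $S^{D_n}(\sigma)$ converges in u.c.p.;
\item \eqref{e:main} holds with this limit as the Stratonovich integral.
\end{enumerate}
\end{dfn}

Condition 2 says that the quadratic covariation $[\sigma(X),B]$ exists. The limit then equals $\int\sigma(X)\,\di B+\frac12[\sigma(X),B]$.

Let $B^N$ be the piecewise linear interpolation of $B$ on the grid $2^{-N}\bZ$, and let $B^\infty=B$. For $N<\infty$, the symbol $\circ\,\di B^N$ denotes an ordinary integral.

\begin{dfn}\label{d:reg}
A \emph{regularization} of \eqref{e:main} is a sequence of processes, each on its own stochastic basis, of the form
\begin{equation}\label{e:reg}
X^n_t=x_n+\int_0^tu^n_s\,\di s+\int_0^t\sigma_n(X^n_s)\circ\di B^{N_n}_s,\qquad N_n\in\mathbb N\cup\{\infty\},
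\end{equation}
with the following properties:
\begin{enumerate}
\item $\|\sigma_n\|_\gamma\le M$ and $|u^n|\le M$ for some constant $M$;
\item if $N_n=\infty$, then $\sigma_n\in C_b^\infty$ and $X^n$, $u^n$ are progressively measurable; if $N_n<\infty$, then $X^n_t$ is $\rF_r$-measurable for every grid point $r\ge t$;
\item $N_n\to\infty$, $x_n\to x$, $\sigma_n\to\sigma$ uniformly, and $\int_0^t|u_s^n-b(X^n_s)|\,\di s\to0$ in probability for every $t$.
\end{enumerate}
A limit in law of $(X^n,B)$ is called a \emph{regularized solution}.
\end{dfn}

This covers smoothing of the coefficients. It also covers the Wong--Zakai equations $\dot X=b(X)+\sigma(X)\dot B^N$ with the original coefficients, whichever Peano solution is chosen on each step in a non-anticipating way.

The idea behind the existence proof is as follows. A Stratonovich integral is the mean of a forward and a backward It\^o integral, as in \cite{LZ} and \cite{FPS}. The backward integral cannot be estimated directly, since $X$ is not adapted to the future increments of $B$. Suppose, however, that any two solutions at distance $\ell$ stay at distance $O(\ell)$ for a time $\ell$, in both directions of time. Then, on an interval of length $\ell$, every solution is close to one of polynomially many forward adapted solutions, and to one of polynomially many backward adapted solutions. Passing from precision $\ell$ to precision $\ell/2$ changes both integrals by about $\ell^{\gamma+1/2}$ per interval, or $\ell^{\gamma-1/2}$ per unit time. These errors are summable exactly when $\gamma>1/2$. The resulting bound gives the assumed stability at the scale $2\ell$, so we can argue by induction from small scales to large ones. Chaining over discretized paths was used for additive noise by \cite{D07}.

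We now state the results.

\begin{thm}\label{t:exist}
Equation \eqref{e:main} has a weak solution for every $x\in\bR^d$. More precisely, every regularization is tight, and every regularized solution is a weak solution along every sequence $\{D_n\}$. It satisfies, for all $p\ge1$,
\begin{equation}\label{e:davie}
\|X_t-X_s-\sigma(X_s)(B_t-B_s)\|_{L^p}\le C_p(t-s)^{(1+\gamma)/2},\qquad0\le t-s\le1 .
\end{equation}
\end{thm}

\begin{thm}\label{t:sharp}
Let $d=4$ and $m=1$. There are a bounded continuous $b$ and a $\sigma\in C^{1/2}$ such that \eqref{e:main} with $x=0$ has no weak solution, on any time interval and along any sequence $\{D_n\}$.
\end{thm}

\begin{thm}\label{t:markov}
One can choose a regularized solution for each $x\in\bR^d$ in such a way that $X$ is a homogeneous strong Markov process.
\end{thm}

Equation \eqref{e:eps} is of the form \eqref{e:main} with the coefficient $(\sigma,\e\,\mathrm{Id})$ and the noise $(B,W)$, so the same definitions apply to it.

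\begin{thm}\label{t:noise}
For every $\e>0$, the regularized solution $X^\e$ of \eqref{e:eps} is unique in law, and every regularization converges to it. The family $\{(X^\e,B)\}_{\e\in(0,1]}$ is tight, and each of its limit points as $\e\to0$ is a regularized solution of \eqref{e:main}.
\end{thm}

The first assertion is close to the result of \cite{ZZ}. The new part is the passage to the degenerate limit. It remains to ask whether there is only one limit point.

\begin{thm}\label{t:select}
Let $b=0$.
\begin{enumerate}
\item If $d=1$, then $X^\e$ converges in law as $\e\to0$, for every $x$.
\item If the columns of $\sigma$ are divergence free, then $X^\e$ converges in law for every absolutely continuous initial distribution.
\item For $d=2$, $m=1$ and any $\gamma\in(1/2,1)$, there is $\sigma\in C^\gamma$ such that $X^\e$ started at $0$ does not converge in law.
\end{enumerate}
\end{thm}

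Part 2 contrasts with the case of a divergence free H\"older \emph{drift}, where selection can fail on a set of initial points of positive measure, see \cite{GGS}.

\begin{rem}
If $\sigma$ is only locally H\"older and $b$ is continuous, a cut-off yields a solution up to the exit from any ball. Uniqueness in Theorem~\ref{t:noise} is claimed among regularized solutions only. The equation in Theorem~\ref{t:sharp} has a drift. For $b=0$ and $\gamma=1/2$ we show only that tightness fails (Example~\ref{x:ratchet}).
\end{rem}

\section{Analysis of the Wong--Zakai equation}

Fix $M\ge1$ and $\eta\in(0,\gamma-\frac12)$, and put $\nu=\gamma-\frac12-\eta>0$. Let $\|\sigma\|_\gamma\le M$, $N\in\mathbb N$ and $h=2^{-N}$. For a given realization of $B$, a \emph{path} is an absolutely continuous function $x\colon[0,1]\to\bR^d$ such that
\[
|\dot x_t-\sigma(x_t)\dot B^N_t|\le M\quad\text{for a.e. }t.
\]
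Paths need not be adapted. We write $J_{s,t}(x)=\int_s^t\sigma(x_r)\,\di B^N_r$. In this section, constants depend only on $d,m,\gamma,\eta,M$ and, where indicated, on other parameters. They never depend on $N$.

\begin{prp}\label{p:key}
Let $z_0\in\bR^d$ and let $D\subset h\bZ$ be a partition of $[0,1]$. There is a random variable $K$, with $\E K^p\le C_p$ for all $p$, such that for all paths $x,y$ starting within distance $1$ of $z_0$ and all $0\le s<t\le1$,
\begin{align}
|J_{s,t}(x)|&\le K(t-s)^{1/2-\eta},\label{e:k1}\\
|J_{s,t}(x)-J_{s,t}(y)|&\le K(t-s)^{1/2-\eta}\Big(t-s+\sup_{[s,t]}|x-y|\Big)^\gamma,\label{e:k2}\\
|S^D_t(\sigma;x)|&\le K.\label{e:k3}
\end{align}
\end{prp}

\subsection{Reductions and a forward--backward decomposition}

Call an event that depends on an integer $j$ \emph{likely} if its probability is at least $1-C_p2^{-pj}$ for every $p$. It suffices to find $j_0$ and, for each $j\ge j_0$, a likely event on which \eqref{e:k1}--\eqref{e:k3} hold with $K=C2^j$. Indeed, we can then use the first $j$ whose event occurs.

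If $j>N$, the event $\{\sup_{[0,1]}|\dot B^N|\le2^j\}$ is likely, and on it the estimates are trivial. So we fix $j$ with $j_0\le j\le N$ and make two reductions.

First, we may assume that $\sigma$ has period $4^{j+1}$ in each variable, and then prove the estimates for all paths. To see this, let $z_0=0$ and compose $\sigma$ with the coordinatewise zigzag map that is $1$-Lipschitz, has this period, and is the identity on $[-4^j,4^j]^d$. By \eqref{e:k1}, paths of the periodic equation starting in the unit ball are bounded by $1+M+C2^j$, which is less than $4^j$ if $j_0$ is large. Until it leaves the cube, a path of the original equation agrees with a path of the periodic one. Hence it never leaves the cube.

Second, we replace the increments of $B^N$ by
\[
\xi_r=(B_{r+h}-B_r)\,\mathbb I\big(|B_{r+h}-B_r|\le h^{1/2-\eta}\big),\qquad r\in h\bZ\cap[0,1),
\]
keeping the notation $B^N$. This changes nothing on a likely event. The $\xi_r$ are independent, identically distributed and symmetric, and $|\xi_r|\le h^{1/2-\eta}\le h^{1-\gamma}$.

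Let $x,y$ be paths and let $\Delta$ be the maximum of $|x-y|$ on a grid interval. Then $\Delta\le\min|x-y|+2Mh+Mh^{1-\gamma}\Delta^\gamma$. By Young's inequality,
\begin{equation}\label{e:step}
\max_{[r,r+h]}|x-y|\le C_0\Big(h+\min_{[r,r+h]}|x-y|\Big).
\end{equation}

Solutions of the smooth equation $\dot y=\sigma^h(y)\dot B^N$ will be called \emph{reference paths}. They are paths, because $|(\sigma^h-\sigma)\dot B^N|\le Mh^\nu$. Let $z\mapsto z+G(z,\xi)$ be the time-one map of the vector field $\sigma^h(\cdot)\xi$. By \eqref{e:step}, for $|\xi|\le h^{1/2-\eta}$,
\begin{equation}\label{e:G}
|G(z,\xi)|\le M|\xi|,\qquad|G(z,\xi)-G(z',\xi)|\le C|\xi|\,(h+|z-z'|)^\gamma .
\end{equation}
On $[r,r+h]$, compare a path $x$ with the reference paths that agree with it at the left and at the right endpoint. By \eqref{e:step} both stay within $Ch$ of $x$. Since $|\xi_r|h^\gamma\le h^{1+\nu}$, we get
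\[
J_{r,r+h}(x)=G(x_r,\xi_r)+O(h^{1+\nu})=-G(x_{r+h},-\xi_r)+O(h^{1+\nu}).
\]
Put $\mu(z)=\E G(z,\xi_0)=\E G(z,-\xi_0)$ and $H(z,\xi)=G(z,\xi)-\mu(z)$. The function $\mu/h$ is the noise induced drift, and we have no useful bound for it. But when the two expressions are added, the terms with $\mu$ telescope. For grid points $s<t$,
\begin{equation}\label{e:LZ}
2J_{s,t}(x)=\sum_{s\le r<t}H(x_r,\xi_r)-\sum_{s\le r<t}H(x_{r+h},-\xi_r)+\mu(x_s)-\mu(x_t)+O\big((t-s)h^\nu\big).
\end{equation}

\subsection{Chaining}

An interval \emph{of level $k$} is a dyadic subinterval of $[0,1]$ of length $2^{-k}$. Put $\Lambda=2C_0+2M+3$. For a given realization, we call a level $k\le N$ \emph{stable} if, for all paths $x,y$ and all intervals $I$ of level $k$,
\[
|x-y|\le2^{-k}\text{ at one of the endpoints of }I\quad\Longrightarrow\quad\sup_I|x-y|\le\Lambda2^{-k}.
\]

Let $D\subset h\bZ$ be a partition of $[0,1]$. Denote the successor of $r\in D$ by $r^+$. For an interval $I$, let $v(I)$ be the sum of $r^+-r$ over the points $r\in D\cap I$ other than the right endpoint of $I$.

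A \emph{field} on $D$ is a family of random $4^{j+1}$-periodic functions $F_r$, $r\in D\setminus\{1\}$, with random variables $\zeta_r$, such that $(F_r,\zeta_r)$ depends only on the increments in $[r,r^+]$ and
\[
\E F_r(z)=0,\quad|F_r(z)|\le\zeta_r,\quad|F_r(z)-F_r(z')|\le\zeta_r(h+|z-z'|)^\gamma,\quad\E\exp\frac{\zeta_r^2}{C(r^+-r)}\le2 .
\]
We need two examples. The first is $H(z,\xi_r)$ on the full grid, with $\zeta_r=C(|\xi_r|+\sqrt h)$. The second is $\sigma(z)(B^N_{r^+}-B^N_r)$ on an arbitrary $D$.

\begin{lem}\label{l:chain}
For every field there is a likely event on which the following holds. Suppose that $j\le k\le N$ and that the levels $k,\dots,N$ are stable. Let $I$ be of level $k$, $\ell=2^{-k}$ and $[s,t]\subset I$. Then, for all paths $x,y$,
\begin{align*}
\Big|\sum_{r\in D\cap[s,t)}F_r(x_r)\Big|&\le C\ell^{-\eta}\sqrt{v(I)},\\
\Big|\sum_{r\in D\cap[s,t)}\big(F_r(x_r)-F_r(y_r)\big)\Big|&\le C\ell^{-\eta}\sqrt{v(I)}\,\Big(\ell+\sup_{[s,t]}|x-y|\Big)^\gamma .
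\end{align*}
\end{lem}

\begin{proof}
\emph{The event.} Let $Z_k=d^{-1}2^{-k}\bZ^d$. For $I$ of level $k$, let $\rR(I)$ consist of the reference paths that pass through a point of $Z_k$ at the left endpoint of $I$ or at the left endpoint of its dyadic parent. We index them by these points and times. Modulo periods there are at most $C8^{kd}$ of them, because $j\le k$. Their values at a point $r\in D\cap I$ depend only on the increments before $r$.

Let $\operatorname{dist}$ be the distance modulo periods. For $Y,Y'\in\rR(I)$ and $\rho\in\{\ell,2\ell,4\ell,\dots\}$, the sequences
\[
F_r(Y_r)\qquad\text{and}\qquad\rho^{-\gamma}\big(F_r(Y_r)-F_r(Y'_r)\big)\,\mathbb I\big(\operatorname{dist}(Y_r,Y'_r)\le\rho\big)
\]
are martingale differences bounded by $2\zeta_r$. By the maximal Azuma inequality for sub-Gaussian differences, the probability that the sum of such a sequence over some $[s,t)\subset I$ exceeds $\ell^{-\eta}\sqrt{v(I)}$ in modulus is at most $C\exp(-c\ell^{-2\eta})$. Only $O(k)$ values of $\rho$ need to be considered, since for larger ones the indicator is identically $1$.

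Take the union over $\rho$, $Y$, $Y'$, $I$ and $k\ge j$. On a likely event, for all of them and all $[s,t)\subset I$,
\begin{equation}\label{e:ref}
\Big|\sum F_r(Y_r)\Big|\le\ell^{-\eta}\sqrt{v(I)},\qquad
\Big|\sum\big(F_r(Y_r)-F_r(Y'_r)\big)\Big|\le2\ell^{-\eta}\sqrt{v(I)}\Big(\ell+\sup_{[s,t)}|Y-Y'|\Big)^\gamma,
\end{equation}
where the sums run over $D\cap[s,t)$. We also require that $\zeta_r\le h^{-\eta}\sqrt{r^+-r}$ for all $r$, which is likely as well. Stability has not been used so far.

\emph{The chain.} Let $x$ be any path and $k\le i\le N$. On each half-open interval of level $i$, let $x^i$ be the reference path that starts, at the left endpoint, from a point of $Z_i$ nearest to the value of $x$ there. By stability, $|x^i-x|\le\Lambda2^{-i}$.

On an interval $I'\subset I$ of level $i+1$, both $x^i$ and $x^{i+1}$ belong to $\rR(I')$, and they differ by at most $2\Lambda2^{-i}$. So \eqref{e:ref} and the Cauchy--Schwarz inequality give
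\[
\Big|\sum_{r\in D\cap[s,t)}\big(F_r(x^{i+1}_r)-F_r(x^i_r)\big)\Big|
\le C2^{-i(\gamma-\eta)}\sum_{I'}\sqrt{v(I')}
\le C2^{-i(\gamma-\eta)}2^{(i-k)/2}\sqrt{v(I)} .
\]
At grid points $|x_r-x^N_r|\le h$. Hence the bound on $\zeta_r$ gives the same estimate, with $i=N$, for the sum of $F_r(x_r)-F_r(x_r^N)$. Since $\gamma-\eta>1/2$, summation over $i$ yields
\[
\Big|\sum_{r\in D\cap[s,t)}\big(F_r(x_r)-F_r(x^k_r)\big)\Big|\le C\ell^{\gamma-\eta}\sqrt{v(I)} .
\]
The same holds for $y$. It remains to apply \eqref{e:ref} to $x^k$ and $y^k$, for which $|x^k-y^k|\le|x-y|+2\Lambda\ell$.
\end{proof}

\subsection{Proof of Proposition \ref{p:key}}

The reversed driver $B^N_{1-t}-B^N_1$ has the same law as $B^N$. Time reversal maps paths to paths and does not change the set of stable levels. It turns the second sum in \eqref{e:LZ} into a sum of the same type as the first. It also turns right-point Riemann sums into left-point sums. We work on the intersection of the four likely events of Lemma~\ref{l:chain} that correspond to our two fields and the two directions of time.

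Suppose that $k\ge j$ and that the levels $k,\dots,N$ are stable. Let $[s,t]$ lie in an interval of level $k$, and let $\ell=2^{-k}$. Then
\begin{equation}\label{e:loc}
|J_{s,t}(x)|\le C\ell^{1/2-\eta},\qquad|J_{s,t}(x)-J_{s,t}(y)|\le C\ell^{1/2-\eta}\Big(\ell+\sup_{[s,t]}|x-y|\Big)^\gamma .
\end{equation}
For grid points $s,t$ this follows from \eqref{e:LZ}. The two sums are bounded by Lemma~\ref{l:chain} with $v(I)=\ell$. The function $\mu$ satisfies \eqref{e:G} with $C\sqrt h$ in place of $|\xi|$. The error term is at most $C\ell^{1+\nu}=C\ell^{1/2-\eta}\ell^\gamma$. For general $s,t$, the incomplete steps at the two ends are estimated by $|\xi_r|\le h^{1/2-\eta}$.

We now show that all the levels $j,\dots,N$ are stable. Level $N$ is stable by \eqref{e:step}. Let $j\le k<N$ and assume that the levels $k+1,\dots,N$ are stable. Let $I$ be of level $k$, and let $|x-y|\le\ell=2^{-k}$ at one of its endpoints. Suppose that $|x-y|$ takes the value $\Lambda\ell$ in $I$, and consider the interval between that endpoint and the nearest such point. Apply \eqref{e:loc} at level $k+1$ to its parts in the two halves of $I$. This gives
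\[
\Lambda\ell\le\ell+2M\ell+C\ell^{1+\nu}.
\]
Choose $j_0$ so that $C2^{-j_0\nu}\le1$. Then the last inequality contradicts the definition of $\Lambda$. So level $k$ is stable.

Consequently \eqref{e:loc} holds for all $k\in[j,N]$. An interval with $h\le t-s\le2^{-j}$ is covered by two dyadic intervals of comparable length, which gives \eqref{e:k1} and \eqref{e:k2} with $K=C$. For shorter intervals use $|\dot B^N|\le h^{-1/2-\eta}$. Longer intervals are split into at most $2^j$ pieces. Finally, $S^D$ is the mean of a left-point and a right-point sum. Lemma~\ref{l:chain} at level $j$ bounds each of them by
\[
C2^{j\eta}\sum_{I\text{ of level }j}\sqrt{v(I)}\le C2^{j(\eta+1/2)}\le C2^j .
\]
This proves \eqref{e:k3}.\qed

\subsection{Moment estimates}

By Brownian scaling, Proposition~\ref{p:key} holds on any interval $[0,T]$, with constants depending on $T$.

The estimates also extend to $N=\infty$. Let $\sigma\in C_b^\infty$, and let $X$ solve $\di X=u\,\di t+\sigma(X)\circ\di B$ with a bounded progressively measurable $u$. By the Wong--Zakai theorem, the solutions with $B^N$ in place of $B$ and the same $u$ converge to $X$ in u.c.p. This follows, for instance, from the continuity of the rough path solution map, see \citet[Chapters 3, 8 and 9]{FH}. By Fatou's lemma, any two such processes with admissible starting points satisfy \eqref{e:k1} and \eqref{e:k2}, with the same moment bounds on $K$. For $N=\infty$, the grid means the set of dyadic rationals.

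\begin{lem}\label{l:mom}
Let $X$ be a process of the form \eqref{e:reg}, with data $\sigma,u,N$ satisfying conditions 1 and 2 of Definition~\ref{d:reg}. Let $\beta\in(1/2,\gamma]$ and $f\in C^\beta$, with $f\in C_b^\infty$ if $N=\infty$. For every partition $D$ contained in the grid,
\begin{equation}\label{e:m1}
\Big\|\sup_{t\le T}\Big|\int_0^tf(X_s)\circ\di B^N_s\Big|\Big\|_{L^p}+\Big\|\sup_{t\le T}|S^D_t(f)|\Big\|_{L^p}\le C_{p,T,\beta}\|f\|_\beta .
\end{equation}
For every grid point $s$ and $\ell=2^{-k}$, $0\le k<N$,
\begin{equation}\label{e:m2}
\Big\|\sup_{t\in[s,s+\ell]}|X_t-X_s-\sigma(X_s)(B^N_t-B^N_s)|\Big\|_{L^p}\le C_p\ell^{(1+\gamma)/2}.
\end{equation}
\end{lem}

\begin{proof}
By the limiting argument above, we may assume that $N<\infty$. To get \eqref{e:m1}, apply Proposition~\ref{p:key} with the exponent $\beta$ to the enlarged system with the coefficient $(z,w)\mapsto(\sigma(z),f(z)/\|f\|_\beta)$.

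For \eqref{e:m2}, condition on $X_s$, which is independent of the increments of $B$ after $s$. The process $\widetilde X_r=\ell^{-1/2}(X_{s+\ell r}-X_s)$, $r\in[0,1]$, is a path for the rescaled driver $\widetilde B$ and the coefficient $\widetilde\sigma(z)=\sigma(X_s+\sqrt\ell z)$. Let $f=\ell^{-\gamma/2}(\widetilde\sigma-\widetilde\sigma(0))$. The supremum in \eqref{e:m2} is at most $M\ell+\ell^{(1+\gamma)/2}V$, where $V=\sup_{r\le1}|\int_0^rf(\widetilde X)\,\di\widetilde B|$.

On the ball of radius $R\ge1$, $f$ agrees with a function of $C^\gamma$ norm at most $2MR$. By \eqref{e:m1} and the Cauchy--Schwarz inequality,
\[
\|V\|_{L^p}\le C_p\sum_{R=1}^\infty R\;\P\Big(\sup_{r\le1}|\widetilde X_r|\ge R-1\Big)^{1/(2p)}.
\]
The series is bounded by a constant, by \eqref{e:k1}.
\end{proof}

\section{Analysis of the SDE \eqref{e:main}}

\subsection{Proof of Theorem \ref{t:exist}}

Tightness follows from \eqref{e:k1}. It uses only conditions 1 and 2 of Definition~\ref{d:reg} and the boundedness of $\{x_n\}$. In particular, the classical solutions with the coefficients $\sigma^{1/n}$ and $b^{1/n}$ are tight. As $b^{1/n}\to b$ locally uniformly, they form a regularization. So regularized solutions exist.

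Let $(X^n,B)\Rightarrow(X,B)$ for some regularization. For a dyadic $s$ and large $n$, the increments of $B$ after $s$ are independent of $(X^n,B)|_{[0,s]}$. Hence $B$ is a Brownian motion in the filtration generated by $(X,B)$. Fix $\beta\in(1/2,\gamma)$. By Lemma~\ref{l:mom}, Fatou's lemma and the continuity of paths, we obtain \eqref{e:davie} and
\begin{equation}\label{e:sums}
\Big\|\sup_{t\le T}|S^D_t(f;X)|\Big\|_{L^2}\le C\|f\|_\beta
\end{equation}
for every partition $D$ and every smooth $f$. Mollification extends \eqref{e:sums} to all $f\in C^\beta$.

For a matrix-valued $f\in C_b^\infty$, put
\[
I_t(f)=\int_0^tf(X_s)\,\di B_s+\frac12\sum_{i,k}\int_0^t(\sigma_{ik}\partial_if_{\cdot k})(X_s)\,\di s,\qquad
I^n_t(f)=\int_0^tf(X^n_s)\circ\di B^{N_n}_s .
\]

\emph{Step 1: $(X^n,B,I^n(f))\Rightarrow(X,B,I(f))$.} If $N_n=\infty$, then $I^n(f)$ is given by the formula for $I(f)$ with $X^n,\sigma_n$ in place of $X,\sigma$. Otherwise let $h=2^{-N_n}$, and let $\xi$ be the increment of $B$ over a grid interval $[r,r+h]$. For $\theta\in[0,1]$ we have $X^n_{r+\theta h}=X^n_r+\theta\sigma_n(X^n_r)\xi+O(|\xi|^{1+\gamma}+h)$. So this interval contributes
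\[
f(X_r^n)\xi+\frac12\sum_{i,k,l}\big((\sigma_n)_{il}\,\partial_if_{\cdot k}\big)(X^n_r)\,\xi^k\xi^l+O\big(|\xi|^{2+\gamma}+|\xi|^3+h|\xi|\big)
\]
to $I^n(f)$. The errors sum to $O(h^{\gamma/2})$ in $L^1$. Replacing $\xi^k\xi^l$ by $h\delta_{kl}$ changes the sum by a martingale of $L^2$ norm $O(\sqrt h)$.

In both cases, \eqref{e:k1} and Doob's inequality show that the It\^o part is approximated by Riemann sums over a fixed fine dyadic grid, uniformly for large $n$. These sums and the Lebesgue integrals are continuous functionals of $(X^n,B)$, and $\sigma_n\to\sigma$ uniformly. The claim follows.

\emph{Step 2: $S^{D_n}(f;X)\to I(f)$ in u.c.p.} By \eqref{e:davie},
\[
f(X_t)-f(X_s)=\sum_{i,l}(\sigma_{il}\partial_if)(X_s)(B^l_t-B^l_s)
\]
up to an error of order $(t-s)^{(1+\gamma)/2}$ in $L^2$. After multiplication by $B_t-B_s$ and summation over $D_n$, the errors tend to zero in $L^1$. The main terms are treated as in Step 1.

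\emph{Step 3.} We have $X^n-x_n-\int u^n\,\di s-I^n(\sigma^\delta)=I^n(\sigma_n-\sigma^\delta)$. By interpolation, $\sigma_n\to\sigma$ in $C^\beta$. So \eqref{e:m1} and Step 1 give
\[
\Big\|\sup_{t\le T}\Big|X_t-x-\int_0^tb(X_s)\,\di s-I_t(\sigma^\delta)\Big|\Big\|_{L^2}\le C\delta^{\gamma-\beta}.
\]
By \eqref{e:sums}, $S^{D_n}(\sigma)-S^{D_n}(\sigma^\delta)$ obeys the same bound, uniformly in $n$. Let $n\to\infty$ using Step 2, and then let $\delta\to0$. We conclude that $S^{D_n}(\sigma)\to X-x-\int b(X_s)\,\di s$ in u.c.p.\qed

\subsection{Proof of Theorem \ref{t:sharp}}

In the example, one coordinate is driven only by a drift and records the recent increments of $B$ on many scales. The coefficient $\sigma$ reads this record.

Let $I=[t_0,t_1]\subset(0,1]$, and let $g,f\in C_b^\infty(\bR^3)$ be functions of $(t,x,y)$. For a starting point $(x,y)$, put
\[
Z_t=(t,\,x+B_t-B_{t_0},\,Y_t),\qquad\dot Y_t=g(Z_t),\quad Y_{t_0}=y,\qquad Q(g,f)=\int_I\partial_xf(Z_t)\,\di t .
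\]
Thus $Q(g,f)$ is the quadratic covariation of $f(Z)$ and $B$ over $I$.

\begin{lem}\label{l:motor}
There is an absolute constant $C_1$ with the following property. For every $I$ and $\rho\in(0,1)$ there are $g,f\in C_b^\infty$, vanishing for $t\notin I$, such that $|g|\le\rho$, $\|f\|_{1/2}\le C_1$, and $\P(Q(g,f)\ge1)\ge1/2$ for every starting point.
\end{lem}

\begin{proof}
We start with $g=f=0$ and modify this pair $n$ times. Put $\lambda=\rho/n$. Fix smooth functions $\chi,\chi_I$ with values in $[0,1]$. The function $\chi$ is $1$-periodic, vanishes near $\bZ$ and equals $1$ on $[\frac14,\frac34]$. The function $\chi_I$ is supported inside $I$ and equals $1$ on the middle half of $I$.

\emph{One modification.} Let $(g,f)$ be the current pair, with $|g|\le\rho-\lambda$. We shall choose a small $\delta$, then a large $R$, and then a small $\theta$. Put
\[
\ell=\lambda\theta^2,\qquad q=g/\delta+Rt,\qquad a=\chi_I(t)\chi(q).
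\]
On each set $\{i<q<i+1\}$, $i\in\bZ$, let
\[
c_i(t)=\delta(i-Rt),\qquad\varphi=\frac x\theta-\frac1\ell\Big(y-\int_0^tc_i(s)\,\di s\Big).
\]
On this set $0<g-c_i<\delta$. The new pair is
\[
\widetilde g=g+\lambda a\sin\varphi,\qquad\widetilde f=f+\sqrt\ell\,a\sin\varphi .
\]
Both functions belong to $C_b^\infty$, because $a$ vanishes near $\{q\in\bZ\}$ and only finitely many $i$ occur for $t\in I$. Let $\widetilde Z$ be the corresponding process, with the same $B$ and the same starting point. We claim that, for an absolute $c>0$, the parameters can be chosen so that
\begin{equation}\label{e:gain}
\P\big(Q(\widetilde g,\widetilde f)\ge Q(g,f)+c|I|\sqrt\lambda\big)\ge1-\frac1{2n}
\end{equation}
for every starting point. All estimates below are uniform in the starting point. Constants in $O(\theta)$ may depend on all quantities chosen before $\theta$.

Let $k\in\{\sin,\cos\}$ and $\alpha\in[0,1]$. Denote by $\bar k(\alpha)$ the mean of $k$ with respect to the probability density proportional to $\exp(2\alpha\cos\varphi)$ on the circle. This density is invariant for the operator $\frac12\partial_\varphi^2-\alpha\sin\varphi\,\partial_\varphi$. So there is a smooth function $w(\alpha,\varphi)$, periodic in $\varphi$, such that
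\[
\tfrac12\partial_\varphi^2w-\alpha\sin\varphi\,\partial_\varphi w=k(\varphi)-\bar k(\alpha).
\]
We have $\partial_x\varphi=1/\theta$ and $(\partial_t+\widetilde g\,\partial_y)\varphi=-\theta^{-2}(a\sin\varphi+e)$, where $|e|\le\delta/\lambda$. Hence the smooth function $\Psi=\theta^2a\,w(a,\varphi)$ satisfies
\[
\big(\partial_t+\tfrac12\partial_x^2+\widetilde g\,\partial_y\big)\Psi=a\big(k(\varphi)-\bar k(a)\big)-ae\,\partial_\varphi w+O(\theta),\qquad|\Psi|+|\partial_x\Psi|=O(\theta).
\]
By It\^o's formula,
\begin{equation}\label{e:avg}
\E\sup_{t\in I}\Big|\int_{t_0}^t\big[a\,(k(\varphi)-\bar k(a))\big](\widetilde Z_s)\,\di s\Big|\le C\delta/\lambda+O(\theta).
\end{equation}

Take $k=\sin$, so that $\bar k=0$. Then \eqref{e:avg} and Gronwall's lemma show that $\E\sup_I|\widetilde Z-Z|\le C_g\delta+O(\theta)$. Therefore
\[
\E\Big|\int_I\partial_xf(\widetilde Z_t)\,\di t-Q(g,f)\Big|\le C_{g,f}\,\delta+O(\theta).
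\]
Next take $k=\cos$, so that $\bar k\ge0$ and $c_1:=\bar k(1)>0$. Since $\partial_x(\widetilde f-f)=\sqrt\lambda\,a\cos\varphi+O(\theta)$, we obtain
\[
Q(\widetilde g,\widetilde f)\ge Q(g,f)+c_1\sqrt\lambda\,\big|\{t\in I\colon a(\widetilde Z_t)=1\}\big|-\Xi,\qquad\E|\Xi|\le C_{g,f,\lambda}\,\delta+O(\theta).
\]
As $|\widetilde g|\le1$, the modulus of continuity of $t\mapsto g(\widetilde Z_t)/\delta$ is bounded in terms of that of $B$, independently of $R$ and $\theta$. So, as $R\to\infty$, the fractional part of $q(\widetilde Z_t)$ becomes equidistributed on the middle half of $I$. The measure of the set in the last display then exceeds $|I|/8$ with probability tending to $1$, uniformly in $\theta$. Choosing $\delta$, $R$, $\theta$ in this order, we get \eqref{e:gain} with $c=c_1/10$.

\emph{Conclusion.} After $n$ modifications, $|g|\le\rho$, and $Q(g,f)\ge c|I|\sqrt{\rho n}$ with probability at least $1/2$. This is at least $1$ if $n$ is large.

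By taking $\theta$ small at each step, we can arrange that the successive values of $\ell$ satisfy $\ell_1\le1$ and $\ell_{i+1}\le\ell_i/4$, and that the $i$-th summand of $f$ has gradient at most $5/\sqrt{\ell_i}$. Then $|f|\le2$, and the increment of $f$ over a distance $r$ is at most $\sum_i\min(2\sqrt{\ell_i},5r/\sqrt{\ell_i})\le C\sqrt r$.
\end{proof}

Let $(g_k,f_k)$ be given by Lemma~\ref{l:motor} for $I_k=[2^{-k},2^{1-k}]$ and $\rho=2^{-k}$, $k\ge1$. The time supports are disjoint. Hence $g=\sum g_k$ is bounded and continuous, and $f=\sum f_k\in C^{1/2}$. Consider the system
\[
\di X^1=\di t,\quad\di X^2=\di B,\quad\di X^3=g(X^1,X^2,X^3)\,\di t,\quad\di X^4=f(X^1,X^2,X^3)\circ\di B,
\]
with $X_0=0$. Suppose that it has a weak solution. By the fourth equation, the covariation $[f(X^1,X^2,X^3),B]$ is a continuous process. So its increments over $I_k$ tend to zero almost surely.

On the other hand, conditionally on $\rF_{2^{-k}}$, the first three coordinates on $I_k$ form the process $Z$ for $g_k$. The increment over $I_k$ is therefore $Q(g_k,f_k)$, which is at least $1$ with probability at least $1/2$. This is a contradiction.\qed

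\section{Analysis of regularized solutions}

The next lemma shows that every regularized solution can be approximated on its own stochastic basis by one fixed procedure. Steering a smooth equation by a small control, and removing the control by Girsanov's theorem, is the method of \cite{KS} for It\^o equations.

Let $\psi\colon\bR^d\to\bR^d$ truncate each coordinate to $[-1,1]$. Given a regularized solution $(X,B)$ and $\ell\in(0,1)$, let $Y^\ell$ be the unique solution of the equation with Lipschitz coefficients
\begin{equation}\label{e:Y}
\di Y^\ell_t=\sigma^\ell(Y^\ell_t)\circ\di B_t+\Big(b(X_t)+\ell^{\nu/2}\psi\Big(\frac{X_t-Y^\ell_t}\ell\Big)\Big)\di t,\qquad Y^\ell_0=y .
\end{equation}
Unless stated otherwise, $y=x$. We write $|\cdot|_\infty$ for the maximum norm in $\bR^d$.

\begin{lem}\label{l:track}
If $a\in\{1,2\}$ and $|x-y|_\infty\le a\ell$, then
\[
\P\Big(\sup_{t\le T}|X_t-Y^\ell_t|_\infty>(a+1)\ell\Big)\le C\ell .
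\]
The constant depends only on $T,d,m,\gamma,\eta$ and an upper bound for $\|\sigma\|_\gamma+\|b\|_\infty$.
\end{lem}

\begin{proof}
We may assume that $\ell$ is small. Let $X^n$ be a regularization converging to $X$. At first we let the constants depend on its bound $M$. Define $Y^n$ by \eqref{e:Y} with $X^n$, $u^n$, $B^{N_n}$ in place of $X$, $b(X)$, $B$, and with $Y^n_0=y+x_n-x$.

For large $n$ we have $\|\sigma^\ell-\sigma_n\|_\infty\le2M\ell^\gamma$. Take $\chi\in C_b^\infty(\bR)$ with $\chi(0)=0$ and $\chi(1)=1$. Then the coefficient
\[
(z,\theta)\mapsto\big(\sigma_n(z)+\chi(\theta/\ell)(\sigma^\ell-\sigma_n)(z),\;0\big)
\]
on $\bR^{d+1}$ has $C^\gamma$ norm at most $CM$. Both $(X^n,0)$ and $(Y^n,\ell)$ are driven by it, with bounded drifts. So \eqref{e:k2} applies to this pair.

Suppose that $|X^n-Y^n|_\infty$ reaches $(a+1)\ell$ for the first time at $t\le T$. By symmetry, assume that the $i$-th coordinate of $X^n_t-Y^n_t$ equals $(a+1)\ell$. Let $s<t$ be the last time when this coordinate equals $a\ell$. On $[s,t]$ the $i$-th coordinate of $\psi$ is $1$. Splitting $[s,t]$ into intervals of length at most $\ell$ and using \eqref{e:k2}, we get
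\[
\ell\le CK\ell^{\nu}(\ell+t-s)-\ell^{\nu/2}(t-s).
\]
This forces $CK\ge\ell^{-\nu/2}$, an event of probability at most $C\ell$.

The pairs $(X^n,Y^n)$ form a regularization of the system \eqref{e:main}, \eqref{e:Y}. By Theorem~\ref{t:exist} and Step 2 of its proof, the second component of any limit point solves \eqref{e:Y} in the classical sense. So it equals $Y^\ell$, and the bound passes to the limit.

In particular, $Y^\ell\to X$ in u.c.p.\ when $y=x$. Thus $\{Y^{1/n}\}$ is itself a regularization converging to $X$, with the bound $M=\|\sigma\|_\gamma+\|b\|_\infty+\sqrt d$. Repeating the argument with this regularization gives the stated dependence of $C$.
\end{proof}

\begin{lem}\label{l:closed}
Let $x_k\to x$ and $\sigma_k\to\sigma$ uniformly, with $\sup_k\|\sigma_k\|_\gamma<\infty$. Let $(X^k,B)$ be regularized solutions for the data $(\sigma_k,b,x_k)$. Then they are tight, and every limit point is a regularized solution for $(\sigma,b,x)$.
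\end{lem}

\begin{proof}
Let $Y^k$ solve \eqref{e:Y} for $X^k$ and $\sigma_k$, with $\ell=1/k$. These processes are tight by \eqref{e:k1}, and $X^k-Y^k\to0$ in u.c.p.\ by Lemma~\ref{l:track}. Since $b$ is continuous, $\{Y^k\}$ is a regularization for $(\sigma,b,x)$. It has the same limit points as $\{X^k\}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:markov}}

Let $\rP(x)$ be the set of laws of regularized solutions $(X,B)$ started at $x$, on the canonical space with its natural filtration. These sets are non-empty. By Lemma~\ref{l:closed} they are compact and depend on $x$ upper semicontinuously, hence measurably.

For a bounded stopping time $\tau$, the \emph{shifted pair} is $(X_{\tau+\cdot},B_{\tau+\cdot}-B_\tau)$. Let $P\in\rP(x)$. We verify two properties.

\emph{Conditioning. For $P$-a.e.\ $\omega$, the conditional law of the shifted pair given $\rF_\tau$ belongs to $\rP(X_\tau(\omega))$.} By Lemma~\ref{l:track} and the Borel--Cantelli lemma, $Y^\ell\to X$ locally uniformly, almost surely, along $\ell=2^{-k}$. Under almost every conditional law, the shifted $B$ is a Brownian motion, and the shifted $Y^\ell$ solves \eqref{e:Y} from the point $Y^\ell_\tau(\omega)$. These processes form a regularization that converges to the shifted $X$.

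\emph{Concatenation. Let $Q_\omega\in\rP(X_\tau(\omega))$ be an $\rF_\tau$-measurable kernel. Follow $P$ up to $\tau$, and give the shifted pair the conditional law $Q_\omega$. The resulting law belongs to $\rP(x)$.} Under this law $B$ is a Brownian motion, so $Y^\ell$ is defined by \eqref{e:Y}. Apply Lemma~\ref{l:track} with $a=1$ before $\tau$, and conditionally with $a=2$ after $\tau$. We get $\sup_{t\le T}|X_t-Y^\ell_t|_\infty\le3\ell$ with probability at least $1-C\ell$. So $\{Y^{1/n}\}$ is a regularization converging to $X$.

These are the properties needed for the selection procedure of \cite{Kr}, see \citet[Section 12.2]{SV}. Its basic step is the following. Suppose that a measurable family of non-empty compact sets of laws is stable under conditioning and concatenation. Let $\lambda>0$ and $\varphi\in C_b(\bR^d)$. Then the subsets on which $\E\int_0^\infty e^{-\lambda t}\varphi(X_t)\,\di t$ is maximal form a family with the same properties.

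Apply this step successively for all rational $\lambda>0$ and all $\varphi$ from a countable measure determining class, and take the intersection. We obtain a measurable family of non-empty compact sets $\rP_\infty(x)\subset\rP(x)$ that is stable under conditioning. By uniqueness of the Laplace transform, $X_t$ has the same law $p_t(x,\cdot)$ under all elements of $\rP_\infty(x)$. Choose $P_x\in\rP_\infty(x)$ measurably. Stability under conditioning gives $P_x(X_{\tau+t}\in\cdot\mid\rF_\tau)=p_t(X_\tau,\cdot)$, which is the strong Markov property.\qed

\subsection{Proof of Theorem \ref{t:noise}}

Let $(X^\e,B,W)$ be a regularized solution of \eqref{e:eps}, and let $Y^\ell$ be the corresponding process from Lemma~\ref{l:track}. Its equation can be written as
\begin{equation}\label{e:girs}
\di Y^\ell=b(Y^\ell)\,\di t+\sigma^\ell(Y^\ell)\circ\di B+\e\,\di W^\ell,\qquad W^\ell_t=W_t+\frac1\e\int_0^tw^\ell_s\,\di s,
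\end{equation}
where $w^\ell=b(X^\e)-b(Y^\ell)+\ell^{\nu/2}\psi((X^\e-Y^\ell)/\ell)$. The processes $w^\ell$ are uniformly bounded and tend to zero in u.c.p.

By Girsanov's theorem, $(B,W^\ell)$ is a Brownian motion on $[0,T]$ under a measure $\mathbf Q^\ell$. The relative entropy of $\P$ with respect to $\mathbf Q^\ell$ equals $\frac1{2\e^2}\E\int_0^T|w_s^\ell|^2\,\di s$, which tends to zero. Let $\pi_\ell$ be the law of $(Y^\ell,B,W^\ell)$ under $\mathbf Q^\ell$. By Pinsker's inequality and Lemma~\ref{l:track}, $\pi_\ell$ converges weakly to the law of $(X^\e,B,W)$.

The first equation in \eqref{e:girs} has a smooth non-degenerate diffusion coefficient and a bounded drift, so the joint law of its solution and its noise is unique. Thus $\pi_\ell$ does not depend on the chosen solution $X^\e$, and uniqueness in law follows. Together with tightness, it implies that every regularization converges.

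Now let $\e\to0$. By Lemma~\ref{l:closed}, the triples $(X^\e,B,W)$ are tight, and every limit point $(X,B,W)$ is a regularized solution for the coefficient $(\sigma,0)$. For this coefficient, equation \eqref{e:Y} does not contain $W$. So its solutions form a regularization of \eqref{e:main} that converges to $X$.\qed

\section{Proof of Theorem \ref{t:select}}

By Theorem~\ref{t:noise}, $X^\e$ is the limit in law, as $\delta\to0$, of the classical solutions $X^{\e,\delta}$ with the coefficient $\sigma^\delta$.

\emph{Part 1.} We use the Lamperti transformation as in \cite{PS23}. Let $G_\e$ be the inverse of
\[
y\mapsto\int_x^y\frac{\di z}{\sqrt{|\sigma(z)|^2+\e^2}},
\]
and define $G_{\e,\delta}$ in the same way from $\sigma^\delta$. By It\^o's formula and L\'evy's theorem, $X^{\e,\delta}=G_{\e,\delta}(U)$ for a standard Brownian motion $U$. Hence $X^\e$ has the law of $G_\e(U)$. The functions $G_\e$, $\e\le1$, are uniformly Lipschitz, and $G_\e(u)$ is monotone in $\e$ for each $u$. So they converge locally uniformly as $\e\to0$.

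\emph{Part 2.} The columns of $\sigma^\delta$ are divergence free. So the generator of $X^{\e,\delta}$ is the self-adjoint operator in $L^2(\bR^d)$ associated with the closed form
\[
\mathcal E^{\e,\delta}(f)=\frac12\int\big(|(\sigma^\delta)^\top\nabla f|^2+\e^2|\nabla f|^2\big)\,\di z,\qquad f\in H^1(\bR^d).
\]
Let $\mathcal E^\e$ be the same form with $\sigma$ in place of $\sigma^\delta$, and let $T^\e_t$ be its semigroup. As $\delta\to0$, we have $\mathcal E^{\e,\delta}=(1+o(1))\mathcal E^\e$ uniformly in $f$, so the semigroups converge strongly. For an initial density $\rho\in L^2$ and $f_1,\dots,f_n\in C_c(\bR^d)$, it follows that
\[
\E\prod_{i=1}^nf_i(X^\e_{t_i})=\int\rho\;T^\e_{t_1}\big(f_1T^\e_{t_2-t_1}(f_2\cdots T^\e_{t_n-t_{n-1}}f_n)\big)\,\di z .
\]
The forms $\mathcal E^\e$ decrease as $\e\downarrow0$. The operators associated with a decreasing family of densely defined closed non-negative forms converge in the strong resolvent sense, see \citet[Theorem VIII.3.11]{Ka}. Hence $T^\e_t$ converges strongly, and the expectations above converge. Together with tightness, this gives convergence in law. A general initial density is approximated in $L^1$ by densities in $L^2$.

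\emph{Part 3.} Let $\sigma(z_1,z_2)=(s(z_1),1)^\top$, where
\[
s(z)=\begin{cases}\min(z^\gamma,1),&z\ge0,\\ |z|\sin^2\big(\log\log(1/|z|)\big),&-1/e\le z<0,\\ 0,&z<-1/e.\end{cases}
\]
The function $s$ is Lipschitz on the negative half-line, so $\sigma\in C^\gamma$. Define $G_\e$ as in Part 1 with $s$ in place of $\sigma$ and $x=0$, and put $e_\e=s(G_\e)/G_\e'$. Then
\begin{equation}\label{e:cov}
\E\big[X^{\e,1}_1X^{\e,2}_1\big]=\int_0^1\E\big[G_\e'(U_1)\,e_\e(U_t)\big]\,\di t .
\end{equation}
Indeed, for a smooth $s$ we have $X^{\e,1}=G_\e(U)$, $X^{\e,2}=B+\e W^2$ and $\di[U,X^{\e,2}]_t=e_\e(U_t)\,\di t$. So \eqref{e:cov} follows from the martingale representation of $G_\e(U_1)$. The identity passes to the limit $\delta\to0$, because all moments are bounded uniformly in $\delta$ and $\e\le1$.

For $u>0$, $G_\e(u)$ tends to a limit $G(u)>0$, since $1/s$ is integrable at $0+$. Hence $G_\e'(u)\to s(G(u))>0$ and $e_\e(u)\to1$.

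For $u<0$, consider $\e_k=\exp(-e^{k\pi/2})$. Locally uniformly in $z\le0$, the ratio $s(\e_kz)/\e_k$ tends to $0$ along even $k$ and to $|z|$ along odd $k$. Accordingly, $G_{\e_k}(u)/\e_k$ tends to $u$ or to $\sinh u$, and $e_{\e_k}(u)$ tends to $0$ or to $|\tanh u|$. In both cases $G'_{\e_k}(u)\to0$.

Thus the limits of \eqref{e:cov} along odd and even $k$ differ by
\[
\int_0^1\E\big[s(G(U_1))\,|\tanh U_t|\;\mathbb I(U_t<0<U_1)\big]\,\di t>0 .
\]
Since the moments are uniformly bounded, $X^\e$ does not converge in law.\qed

\end{document}
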